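\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Inversion of Double-Sided Flux Decorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double-sided Bitter decorations have been used to estimate the elastic moduli of vortex arrays, by means of harmonic theories that assume weak pinning and a model of the sample surfaces. Here we remove these assumptions. For the standard model of interacting directed lines, we prove that the joint equilibrium distribution of the tips on the two faces determines the line tension, the bulk interaction and both surface energies, in units of the temperature. It also determines the offset between the two images. This holds at any thickness, in any phase, and for surface and bulk pinning of any strength. For clean samples and samples with parallel columnar pins, the forces are the unique solution of a set of linear sum rules. We also give an exact formula for the tilt modulus of a clean sample.
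\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the arrangement of vortices in type-II superconductors at low fields comes from Bitter decorations of a sample surface \cite{gammel}. The forces of interest, however, act in the bulk. Vortex tips repel through their stray field with a $1/r$ potential that has no bulk counterpart \cite{pearl,huse}, and they are pinned by whatever defects the surface carries. Decorating both faces of a slab, as has been done for BSCCO \cite{yao} and NbSe$_2$ \cite{march}, gives access to correlations that have crossed the bulk.

Marchetti and Nelson \cite{mn93,mn95} showed how the tilt, compressional and shear moduli can be estimated from such data. Their analysis is harmonic and treats pinning as weak. To extract numbers one must also decide how stiff the surfaces are, and estimate the temperature $T_f$ at which the pattern froze. They noted that strong surface disorder might defeat the method. Later work has added threading dislocations \cite{miguel}, a variational treatment of the liquid \cite{variational}, and the effects of disorder and finite thickness on long-wavelength density fluctuations \cite{rumi}. To our knowledge, none of it settles whether surface and bulk forces can be told apart when neither is known in advance.

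In this paper we show that they can. We use the model of interacting lines \cite{seung} that underlies Ref.~\cite{mn95}, with no hydrodynamic, harmonic or weak-disorder approximation. The surface energies are arbitrary and may differ on the two faces. One face then gives no information about the bulk. Two faces determine the line tension and the entire bulk interaction, and hence all three moduli of the underlying clean array. They also determine both surface energies, the translational registry and, in a sample with parallel columnar pins, the pinning potential itself. This is proved in Secs.~II and III. Sections IV and V give explicit ways of extracting the information.

The result resembles Henderson's theorem, by which the pair correlation of a classical fluid fixes its pair potential \cite{henderson}. In probability theory a two-face distribution with unknown end weights is called a Schr\"odinger bridge \cite{leonard}. The closest inverse problem is that of recovering a potential from the map between initial and final states, posed by Caro and Ruiz and recently solved for the heat equation with rapidly decaying potentials \cite{caro}. In that problem the map is given. Here it is multiplied on both sides by unknown functions, it is seen only on symmetric states, and the diffusion constant is unknown. Our proof borrows the convexity method of Agmon and Nirenberg \cite{agmon}, and the use of rapidly oscillating solutions to isolate one lattice direction at a time \cite{ert}.

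Like Ref.~\cite{mn95}, we assume that the images sample an equilibrium state at $T=T_f$. Our averages are thermal averages at fixed pinning, so a pinned sample must be cooled and imaged repeatedly. The results are exact for a model that is local along the field and periodic in the plane, and rotational misalignment is not treated. We do not reconstruct a pinning potential that varies along the field; we show that the other quantities are determined in spite of it. Finally, the uniqueness proofs use short wavelengths, and they give no general bound on how the required amount of data grows with sample size.

\section{Transmission of Vortex Configurations}

Consider $N\ge2$ lines in a slab of thickness $L$, with a square periodic cell of side $\ell$ and area $A$, and let $n_0=N/A$. With $X=({\bf r}_1,\dots,{\bf r}_N)$, the energy is
\begin{equation}\label{model}
F=\int_0^L\!dz\Big[\frac{\tilde\epsilon_1}{2}\Big|\frac{dX}{dz}\Big|^2+V(X)+\sum_iU({\bf r}_i,z)\Big]+F_0\big(X(0)\big)+F_L\big(X(L)\big).
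\end{equation}
The interaction $V$ is invariant under a common translation of the lines and may include many-body forces. The potential $U$ describes point, columnar or splayed pins. The surface energies $F_0$ and $F_L$ contain the Pearl repulsion, surface pinning, and any other function of the tip positions. We require only that all these functions be real and bounded, and that $V$, $F_0$ and $F_L$ be symmetric in the lines. The London and Pearl potentials are bounded once they are cut off at the vortex core. Nothing is assumed to be small.

Define
\begin{equation}
D=\frac{k_BT}{2\tilde\epsilon_1},\qquad W=\frac{V+\sum_iU({\bf r}_i,z)}{k_BT},\qquad a_s=\frac{F_s}{k_BT}\quad(s=0,L).
\end{equation}
The sum over line shapes is the transfer operator $K$, which takes $\psi(0)$ to $\psi(L)$ under
\begin{equation}\label{heat}
\partial_z\psi=-H\psi,\qquad H=-D\nabla^2+W,
\end{equation}
where $\nabla$ acts on all $2N$ coordinates \cite{seung}. We write $(\chi,\phi)=\int dX\,\chi^*\phi/A^N$, with norm $\|\cdot\|$. Fourier coefficients $\phi_m$ are labeled by vectors $m=({\bf m}_1,\dots,{\bf m}_N)$ of the reciprocal lattice $G$.

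Let $X$ and $Y$ be the tip positions recorded at $z=0$ and $z=L$. The second image may be displaced by an unknown offset ${\bf d}$. Since decorations do not show which tips belong to the same line, only symmetric functions $\chi$ and $\phi$ can be measured. For these,
\begin{equation}\label{data}
\langle\chi^*(Y)\phi(X)\rangle=Z^{-1}\big(\chi,\tau_{\bf d}\,e^{-a_L}Ke^{-a_0}\phi\big),
\end{equation}
where $\tau_{\bf d}$ translates all lines by ${\bf d}$ and $Z$ is the partition function.

The distribution on one face is proportional to $e^{-a_0}K^\dagger e^{-a_L}$. By adjusting $a_0$, any bulk can be made to produce any symmetric one-face distribution that is bounded above and away from zero. Our main result is that the second face removes this ambiguity.

{\it Suppose that two systems of the form (\ref{model}), with the same $N$, $\ell$ and $L$, give the same averages (\ref{data}) for all symmetric $\chi$ and $\phi$. Then they have the same $D$, the same ${\bf d}$ modulo the cell, and the same $V/k_BT$, $a_0$ and $a_L$ up to additive constants. If $U$ is independent of $z$ in both systems, they also have the same $U/k_BT$ up to a constant.}

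The reason is that a surface factor, being a real function, scatters a short-wavelength mode equally to higher and to lower wavevectors. The bulk treats these two possibilities very differently. To make this precise we write $\psi=e^{-Ez+ip\cdot X}v$, with $p\in G$ and $E$ real. The amplitude $v$ obeys
\begin{equation}\label{amp}
\partial_zv_m=-\mu(m)v_m-(Wv)_m,\qquad\mu(m)=D|p+m|^2-E.
\end{equation}

We first show that $v$ is controlled by its values on the faces, uniformly in $p$ and $E$. If $|W|\le w$ with $w>0$, then
\begin{equation}\label{bound}
\max_z\|v(z)\|\le2e^{\pi w^2L^2}\big(\|v(0)\|+\|v(L)\|\big).
\end{equation}
To see this, put $\tilde v=e^{-\kappa z(L-z)/2}v$, which obeys Eq.~(\ref{amp}) with $\mu$ replaced by $\mu-\kappa(z-L/2)$. Fix $z$ and $m$. If this rate is nonnegative at $z$, it is at least $\kappa(z-z')$ at every $z'<z$, and we integrate the equation for $\tilde v_m$ forward from $0$. If it is negative, it is at most $-\kappa(z'-z)$ at every $z'>z$, and we integrate backward from $L$. In either case
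\begin{equation}
|\tilde v_m(z)|\le|v_m(0)|+|v_m(L)|+\int_0^L\!dz'\,e^{-\kappa(z-z')^2/2}\,|(W\tilde v)_m(z')|.
\end{equation}
The triangle inequality for the sum of squares over $m$ now gives
\begin{equation}
\|\tilde v(z)\|\le\|v(0)\|+\|v(L)\|+w\sqrt{2\pi/\kappa}\,\max_{z'}\|\tilde v(z')\|.
\end{equation}
The choice $\kappa=8\pi w^2$ makes the last coefficient $1/2$, and Eq.~(\ref{bound}) follows.

Now take a sequence of solutions $v^j$ with parameters $p_j$ and $E_j$. We call it bounded if $\|v^j(0)\|$ and $\|v^j(L)\|$ are bounded. By Eq.~(\ref{bound}), the last term in Eq.~(\ref{amp}) is then uniformly bounded. Integrating from the appropriate face, we find
\begin{equation}\label{decay}
v^j_m(z)\to0\quad
\begin{cases}
\text{for }z>0,&\text{if }\mu_j(m)\to+\infty,\\
\text{for }z<L,&\text{if }\mu_j(m)\to-\infty.
\end{cases}
\end{equation}
For a sequence bounded in norm, convergence of every Fourier coefficient is the same as weak convergence, which we denote by $\rightharpoonup$.

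Next we choose the wavevectors. Let $\Lambda$ be either $\{0\}$ or the set of all multiples of a given lattice vector that lie in $G$. We call $p_j\in G$ admissible if it is orthogonal to $\Lambda$ and $p_j/j\to\omega$, where
\begin{itemize}
\item $\omega\cdot m\ne0$ for every $m\in G$ outside $\Lambda$, and
\item the $N$ planar components of $\omega$ are distinct.
\end{itemize}
These conditions exclude only countably many proper subspaces of $\Lambda^\perp$, so such an $\omega$ exists. For $p_j$ one can take a point of $G\cap\Lambda^\perp$ nearest to $j\omega$. We set $E_j=D|p_j|^2$. Then $\mu_j(m)=D|m|^2$ on $\Lambda$, while off $\Lambda$ it tends to $\pm\infty$ with the sign of $\omega\cdot m$.

Let $\Pi$ project onto the modes in $\Lambda$. The function $W_\Lambda=\Pi W$ is an average of translates of $W$, so it is bounded. Let $K_\Lambda$ be its transfer operator, acting on the range of $\Pi$. Projecting Eq.~(\ref{amp}) gives
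\begin{equation}
\partial_z\Pi v^j=(D\nabla^2-W_\Lambda)\Pi v^j-\Pi W(1-\Pi)v^j.
\end{equation}
The last term is bounded, and by Eq.~(\ref{decay}) it tends weakly to zero for each $0<z<L$. Treating it as a source and using dominated convergence, we obtain, for every bounded sequence,
\begin{equation}\label{reduce}
\Pi v^j(L)-K_\Lambda\Pi v^j(0)\rightharpoonup0.
\end{equation}

We also need the converse, that any $\phi$ in the range of $\Pi$ can actually be sent through the slab. The pairs $(v(0),v(L))$ allowed by Eq.~(\ref{amp}) form the graph of a bounded operator $K_j$. The orthogonal complement of this graph consists of the pairs $(-K_j^\dagger\eta,\eta)$. The distance from the pair $(\phi,K_\Lambda\phi)$ to the graph is therefore
\begin{equation}\label{distance}
\max_\eta\big|\big(K_\Lambda^\dagger\Pi\eta-\Pi K_j^\dagger\eta,\phi\big)\big|,\qquad\|\eta\|^2+\|K_j^\dagger\eta\|^2=1.
\end{equation}
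But $K_j^\dagger$ is the transfer operator of Eq.~(\ref{amp}) with $W(L-z)$ in place of $W(z)$. The maximizing $\eta_j$ thus start a bounded sequence of solutions of this reversed equation, and Eq.~(\ref{reduce}) shows that the distance tends to zero. Hence there are solutions with $v^j(0)\to\phi$ and $v^j(L)\to K_\Lambda\phi$ in norm.

Finally, we sum the corresponding $\psi^j$ over the permutations $\sigma$ of the lines. The sum still solves Eq.~(\ref{heat}), because $W$ is symmetric. In its amplitude, each term with $\sigma\ne1$ carries a factor $e^{i(\sigma p_j-p_j)\cdot X}$. Since the components of $\omega$ are distinct, $|\sigma p_j-p_j|\to\infty$, and by the Riemann--Lebesgue lemma these terms tend weakly to zero on both faces. We conclude that there are {\it symmetric} solutions $\psi^j$ whose amplitudes form a bounded sequence with
\begin{equation}\label{exist}
v^j(0)\rightharpoonup\phi,\qquad v^j(L)\rightharpoonup K_\Lambda\phi.
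\end{equation}

\section{Surface Energies, Registry and Bulk Forces}

We can now compare two systems, the second denoted by primes, that give the same averages (\ref{data}). For every symmetric $\psi$,
\begin{equation}\label{gauge}
K'g\psi=f\,\tau_{\boldsymbol\delta}K\psi,
\end{equation}
where $\boldsymbol\delta={\bf d}-{\bf d}'$, $g=e^{a_0-a_0'}$ and $f=(Z'/Z)\exp(a_L'-\tau_{\boldsymbol\delta}a_L)$. The functions $f$ and $g$ are bounded and positive. Apply Eq.~(\ref{gauge}) to the solutions (\ref{exist}). This produces a bounded sequence of solutions of the primed equation, with the same $p_j$ and $E_j=D|p_j|^2$, such that
\begin{equation}\label{primed}
v'^j(0)\rightharpoonup g\phi,\qquad e^{ip_j\cdot\delta}\,v'^j(L)\rightharpoonup f\,\tau_{\boldsymbol\delta}K_\Lambda\phi.
\end{equation}
Here $\delta=(\boldsymbol\delta,\dots,\boldsymbol\delta)$. We begin with $\Lambda=\{0\}$ and $\phi=1$, so that $K_\Lambda$ and $K'_\Lambda$ are positive numbers.

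The line tension is determined first. The primed rates are $\mu_j'(m)=(D'-D)|p_j|^2+O(j)$. If $D'>D$ they all tend to $+\infty$, and Eqs.~(\ref{decay}) and (\ref{primed}) give $f=0$. If $D'<D$ they all tend to $-\infty$, and we get $g=0$. Both are impossible, so $D'=D$.

The surface energies come next. Now $\mu_j'=\mu_j$, and Eq.~(\ref{decay}) gives
\begin{equation}
g_m=0\ \text{ for }\omega\cdot m<0,\qquad f_m=0\ \text{ for }\omega\cdot m>0.
\end{equation}
Since $f$ and $g$ are real, their coefficients at $m$ and $-m$ are complex conjugates. Moreover $\omega\cdot m\ne0$ for all $m\ne0$. Thus $f$ and $g$ are constants.

To fix the registry we apply Eq.~(\ref{reduce}) to the primed sequence, and find
\begin{equation}
e^{-ip_j\cdot\delta}\to\frac{gK'_\Lambda}{fK_\Lambda}.
\end{equation}
The limit is positive and has modulus one, so it equals one. The sequence $p_j+m$ is also admissible, for any fixed $m\in G$. Comparing the two limits gives $e^{im\cdot\delta}=1$ for all $m$, so $\boldsymbol\delta$ is a period of the cell. It follows that ${\bf d}'={\bf d}$ modulo the cell, that $a_s'-a_s$ is constant on each face, and that $K'=(f/g)K$ on symmetric functions.

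It remains to separate the interaction from the bulk pinning. The Fourier coefficients of $V$ vanish unless $\sum_i{\bf m}_i=0$. Take any such $m\ne0$, and let $\Lambda$ be the lattice line through it. Every nonzero vector of $\Lambda$ has at least two nonzero planar components, whereas the pinning term contains only vectors with at most one. Therefore $W_\Lambda$ equals $\Pi V/k_BT$ plus a function of $z$ alone, and
\begin{equation}
K_\Lambda\propto\exp\big[-L\big(-D\nabla^2+\Pi V/k_BT\big)\big].
\end{equation}
Equations (\ref{reduce}) and (\ref{primed}), now used with arbitrary $\phi$ in the range of $\Pi$, give $K'_\Lambda=(f/g)K_\Lambda$. A self-adjoint operator is determined by its exponential, so $\Pi V'/k_BT'-\Pi V/k_BT$ is constant. In particular $V'_m/T'=V_m/T$. Since $m$ was arbitrary, the two interactions agree up to a constant.

If $U$ and $U'$ do not depend on $z$, then $e^{-LH'}=(f/g)e^{-LH}$ on symmetric functions, so $H'-H$ is a constant there. Acting on the function $1$ shows that $W'-W$ is constant, and hence so is $U'/k_BT'-U/k_BT$. This completes the proof.

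For a pair interaction of range less than $\ell/2$, the potential in the cell fixes the potential in the infinite plane. The ratios $c_{11}/k_BT$, $c_{44}/k_BT$ and $c_{66}/k_BT$ of the clean array are then properties of a known Hamiltonian.

No equilibrium distribution can give more than ratios of energies to $k_BT$, but the surface supplies an absolute scale. Suppose that $F_0$ consists of pinning plus a pair energy with Fourier transform $k_BT\gamma_0({\bf q})$. The coefficient of $a_0$ at $m=({\bf q},-{\bf q},0,\dots,0)$ is then $\gamma_0({\bf q})/A$, whatever the pinning. At wavelengths much larger than the penetration depth, the pair energy is the vacuum field energy $\phi_0^2/4\pi q$, where $\phi_0$ is the flux quantum \cite{pearl,mn93}. This contains no material parameter, so in that limit the data also give $T_f$.

\section{Sum Rules for Two-Face Correlations}

When $U$ is independent of $z$, the forces can be found by solving linear equations. The idea is to use the fact that $H$ commutes with $K=e^{-LH}$. Hansen and Scheinkman \cite{hansen} obtained moment conditions for stationary Markov processes in this way, and related constraints are used to learn quantum Hamiltonians \cite{bairey}. Here the process is not stationary and the end weights are among the unknowns.

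We assume that $a_0$ and $a_L$ are twice continuously differentiable. Let $h=H/D$, and define
\begin{equation}\label{Ls}
{\cal L}_s=e^{a_s}he^{-a_s}=-\nabla^2+2\nabla a_s\cdot\nabla+{\cal E}_s,\qquad{\cal E}_s=\frac WD+\nabla^2a_s-|\nabla a_s|^2.
\end{equation}
For all smooth symmetric $\chi$ and $\phi$,
\begin{equation}\label{sumrule}
\big\langle\chi^*(Y)\,({\cal L}_0\phi)(X)\big\rangle=\big\langle({\cal L}_L\chi)^*(Y)\,\phi(X)\big\rangle,
\end{equation}
since by Eq.~(\ref{data}) both sides equal $Z^{-1}(e^{-a_L}\chi,hKe^{-a_0}\phi)$. We have set ${\bf d}=0$. An offset merely translates the unknown functions $a_L$ and ${\cal E}_L$, so the images need not be registered.

Equation (\ref{sumrule}) is linear in the four unknowns $a_s$ and ${\cal E}_s$, and its coefficients are measured averages. Once it is solved, Eq.~(\ref{Ls}) gives $W/D$. As an example, let $\rho_{\bf q}=\sum_ie^{i{\bf q}\cdot{\bf r}_i}$ and take a pair interaction at the surface, $a_s=(2A)^{-1}\sum_{\bf k}\gamma_s({\bf k})|\rho_{\bf k}|^2$. Then
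\begin{equation}
{\cal L}_s\rho_{\bf q}=(q^2+{\cal E}_s)\rho_{\bf q}-\frac2A\sum_{\bf k}({\bf k}\cdot{\bf q})\,\gamma_s({\bf k})\,\rho_{{\bf q}+{\bf k}}\,\rho_{-{\bf k}}.
\end{equation}
If the bulk forces are also pairwise, ${\cal E}_s$ contains at most three-body terms. The sum rules for densities and their products then involve correlation functions whose order does not grow with $N$.

The linear equations have no spurious solutions.

{\it Let $a_s'$ and ${\cal E}_s'$ be real symmetric functions, with $a_s'$ twice continuously differentiable and ${\cal E}_s'$ bounded. If they satisfy Eq.~(\ref{sumrule}), with the same averages, for all $\chi$ and $\phi$, then each $a_s'-a_s$ is constant, and ${\cal E}_0'-{\cal E}_0$ and ${\cal E}_L'-{\cal E}_L$ are the same constant.}

To prove this, put $b_s=2(a_s'-a_s)$ and $\alpha_s={\cal E}_s'-{\cal E}_s+\nabla b_s\cdot\nabla a_s$. Subtract the two sum rules and absorb the factors $e^{-a_s}$ into the test functions. The result is
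\begin{equation}\label{inter}
(\chi,KQ_0\phi)=(Q_L\chi,K\phi),\qquad Q_s=\nabla b_s\cdot\nabla+\alpha_s.
\end{equation}
By continuity this holds for all symmetric functions with square-integrable gradients.

Fix $m\ne0$, and choose $\omega\in G$ with distinct planar components and $\omega\cdot m>0$. Let $\phi_-$ and $\phi_+$ be the normalized symmetrized plane waves with wavevectors $j\omega$ and $j\omega+m$. Define $E$ and $t$ by $|j\omega|^2=E-2t$ and $|j\omega+m|^2=E+2t$. Then $E=O(j^2)$, and $t$ grows linearly with $j$. Let $P_-$ and $P_+$ project onto the states with $h\le E-t$ and $h\ge E+t$. Because $\|(h-E\mp2t)\phi_\pm\|\le w/D$, we have
\begin{equation}\label{leak}
\|(1-P_\pm)\phi_\pm\|\le\frac{w}{Dt}=O(1/j).
\end{equation}
On the range of $P_-$ we have $\|\nabla\phi\|^2\le(E+w/D)\|\phi\|^2$. The operators $Q_s$ and $Q_s^\dagger$ therefore have norm $O(j)$ on this range. Now write
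\begin{align}\label{three}
(\phi_-,Q_0\phi_+)={}&(P_-\phi_-,Q_0P_+\phi_+)+\big(Q_0^\dagger P_-\phi_-,(1-P_+)\phi_+\big)\nonumber\\
&+\big((1-P_-)\phi_-,Q_0\phi_+\big).
\end{align}
By Eq.~(\ref{inter}), the first term equals $(Q_LK^{-1}P_-\phi_-,KP_+\phi_+)$, which is $O(je^{-2DLt})$. The other two are $O(1)$, by Eq.~(\ref{leak}) and $\|Q_0\phi_+\|=O(j)$.

On the other hand, direct evaluation gives
\begin{equation}\label{direct}
(\phi_-,Q_0\phi_+)=j\,(\omega\cdot m)\,(b_0)_{-m}+o(j).
\end{equation}
The terms with nontrivial permutations are $o(j)$ by the Riemann--Lebesgue lemma. Hence $(b_0)_{-m}=0$ for every $m\ne0$, and $b_0$ is constant. Interchanging the faces shows that $b_L$ is constant too.

Each $Q_s$ is now multiplication by the bounded function ${\cal E}_s'-{\cal E}_s$. Repeating the argument, we find that all three terms in Eq.~(\ref{three}) tend to zero, while the left side tends to $({\cal E}_0'-{\cal E}_0)_{-m}$. So ${\cal E}_0'-{\cal E}_0$ is constant, and likewise ${\cal E}_L'-{\cal E}_L$. Taking $\chi=\phi=1$ shows that the two constants are equal.

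Suppose that $a_s$ and ${\cal E}_s$ lie in known finite-dimensional spaces, with $n$ unknown coefficients after the three trivial constants are removed. By the uniqueness just proved, there are $n$ pairs $(\chi,\phi)$ for which Eq.~(\ref{sumrule}) is an invertible $n\times n$ system. Its entries are averages of bounded functions of the two images. By the central limit theorem, $M$ independent double-sided images give the coefficients with errors of order $M^{-1/2}$. No many-body problem has to be solved in this step.

The sum rules leave one number, $DL$, undetermined. It follows from
\begin{equation}
\frac{\langle e^{a_0(X)+a_L(Y)}\,W(X)/D\rangle}{\langle e^{a_0(X)+a_L(Y)}\rangle}=\frac{(1,he^{-DLh}1)}{(1,e^{-DLh}1)}.
\end{equation}
The derivative of the right side with respect to $DL$ is minus a variance of $h$. It is strictly negative unless $W$ is constant, so the solution is unique. For clean samples there is a much simpler formula, which we give next.

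\section{Transmission of Tilt, Compression and Shear}

Let $U=0$, and let the surface energies be translation invariant but otherwise arbitrary. A uniform tilt does not change the interaction, so $c_{44}=n_0\tilde\epsilon_1$ exactly. Unwrap the lines onto the plane and consider ${\bf s}=\sum_i[{\bf r}_i(L)-{\bf r}_i(0)]$. The tilt energy splits into a center-of-mass part and a relative part, and all other terms in Eq.~(\ref{model}) involve only relative coordinates. Hence ${\bf s}$ is Gaussian, with variance $2NDL$ per component.

For ${\bf q}=(2\pi/\ell)\hat{\bf x}$, the phase $e^{i{\bf q}\cdot{\bf s}}$ can be read from the images without knowing how the tips are connected or how the lines wind around the cell. Its average is $e^{-NDLq^2}$, and an offset only multiplies this by a constant phase. Writing $x_i(0)$ and $x_i(L)$ for the $x$ coordinates of the tips, listed in any order, we obtain
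\begin{equation}\label{tilt}
\frac{c_{44}}{k_BT}=-\,\frac{2\pi^2n_0^2L}{\ln\Big|\Big\langle\exp\Big\{\dfrac{2\pi i}{\ell}\sum_i\big[x_i(L)-x_i(0)\big]\Big\}\Big\rangle\Big|}.
\end{equation}
This is exact in the liquid, hexatic and crystalline phases alike. At fixed density the average is independent of $N$, and its rms sampling error is at most $M^{-1/2}$. The formula is an open-boundary relative of the winding-number expression for the superfluid density, and it uses the many-body phase introduced by Resta \cite{resta}.

The same clean system gives direct access to the excitation spectrum, whose slope is used in Ref.~\cite{mn95} to find $\sqrt{c_{11}/c_{44}}$. Let $S({\bf q},L)=\langle\rho_{\bf q}^*(Y)\rho_{\bf q}(X)\rangle/N$. Differentiating Eq.~(\ref{data}) at fixed surface energies, we find, wherever $S\ne0$,
\begin{equation}\label{spectrum}
-\frac{\partial_LS({\bf q},L)}{S({\bf q},L)}=D\left[\frac{\langle\rho_{\bf q}^*(Y)({\cal L}_0\rho_{\bf q})(X)\rangle}{\langle\rho_{\bf q}^*(Y)\rho_{\bf q}(X)\rangle}-\langle{\cal E}_0(X)\rangle\right].
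\end{equation}
The right side is measured at a single thickness, like the mixed estimators of projector Monte Carlo \cite{bernu}. Expanding in eigenstates of $H$ shows that, as $L\to\infty$ at fixed $N$, it converges exponentially to the lowest excitation energy that contributes to $S$. The usual estimate, $-L^{-1}\ln R$ with $R$ the ratio of the two-face to the one-face structure factor, generally has a surface-dependent error of order $1/L$.

It is useful to see how the separation of surface and bulk appears in the harmonic approximation. Let $u({\bf q},z)$ be the longitudinal or transverse displacement, with $c=c_{11}$ or $c_{66}$ respectively, and let $\xi=\sqrt{c_{44}/c}\,/q$. Integrating out the interior leaves, for each mode, an energy proportional to
\begin{equation}
\sum_{s=0,L}\Big[\Gamma_s(q)+\frac{c_{44}}{\xi}\coth\frac L\xi\Big]|u(s)|^2-\frac{2c_{44}}{\xi\sinh(L/\xi)}\,{\rm Re}\,u^*(0)u(L).
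\end{equation}
The unknown surface stiffnesses $\Gamma_s$ appear only on the diagonal. The off-diagonal element of the inverse of the covariance matrix $C_{ss'}=\langle u(s)u^*(s')\rangle/A$ therefore gives
\begin{equation}\label{harmonic}
\frac{C_{0L}}{C_{00}C_{LL}-C_{0L}^2}=\frac{c_{44}}{k_BT\,\xi\sinh(L/\xi)}.
\end{equation}
For local moduli, the small-$q$ limit yields $c_{44}/k_BT$, and the $q$ dependence in the two polarizations yields $c_{11}$ and $c_{66}$ in the same units. The longitudinal covariances are the measured structure factors divided by $n_0q^2$.

By contrast, the transfer function of Ref.~\cite{mn95} is $R=[\cosh(L/\xi)+\beta\sinh(L/\xi)]^{-1}$, where $\beta$ is the ratio of surface to bulk stiffness. For the bare Pearl interaction $\beta=B^2/(4\pi\sqrt{c_{11}c_{44}})$. The BSCCO values quoted there, $B=12\,$G, $c_{44}\approx27\,$G$^2$ and $c_{11}\approx6\times10^{-3}\,$G$^2$, give $\beta\approx28$. Neglecting $\beta$ thus relies on the strong softening of the surface proposed in that work. Equation (\ref{harmonic}) uses the same two images and holds whether or not this softening occurs.

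\end{document}
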